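\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title[Inductive means in Busemann spaces]{Convergence and divergence of inductive means in Busemann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturm's law of large numbers, Holbrook's no dice theorem and the Trotter-Kato product formula hold in $\CAT(0)$ spaces and in the cone of positive operators with the Thompson metric. We prove that none of them follows from the convexity of the metric, which is the property these spaces share. There is a compact Busemann space in which the inductive means of a five-point distribution diverge almost surely, and in which the no dice sequence and the Trotter-Kato products of four points diverge. In the positive direction, we prove the $L^1$ law of large numbers in all proper locally conical convex metric spaces, including proper polyhedral Busemann spaces. There the no dice sequence converges as well, but already in dimension three its limit can depend on the order of the points. The same construction yields three points of a complete Busemann space with non-compact closed convex hull, so Gromov's convex hull question has a negative answer for Busemann spaces. Finally, for positive operators we show that the convergence to the Karcher mean has no rate proportional to the diameter, even for a fixed number of operators.
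\end{abstract}

\maketitle

\section{Introduction}
Let $(X,d)$ be a complete metric space in which any two points $x,y$ are joined by a distinguished geodesic $s\mapsto x\#_sy$, and assume that
\begin{equation}\label{eq:intro1}
d(x\#_sy,x'\#_sy')\leq(1-s)d(x,x')+s\,d(y,y').
\end{equation}
If geodesics are unique, this is nonpositive curvature in the sense of Busemann. The inequality holds in $\CAT(0)$ spaces and in Banach spaces. It also holds in the cone $\mathbb{P}$ of positive invertible operators on a Hilbert space, with the Thompson metric $d_\infty(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|$ and the geometric mean $A\#_sB=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$. The \emph{inductive means} of a sequence $Y_1,Y_2,\ldots$ in $X$ are
\begin{equation}\label{eq:intro2}
S_1:=Y_1,\qquad S_{n+1}:=S_n\#_{\frac{1}{n+1}}Y_{n+1}.
\end{equation}

Three limit theorems connect these two-variable operations with the barycenter of a $\CAT(0)$ space. If the $Y_n$ are independent with common law $\mu$, then $S_n$ converges almost surely to the barycenter of $\mu$. This is Sturm's law of large numbers \cite{sturm}; see \cite{ohtapalfia,pischke,yokota} for extensions. If the $Y_n$ run periodically through $a_1,\ldots,a_k$, then $S_n$ converges to the barycenter of these points, which is the no dice theorem \cite{bacak,holbrook,limpalfia1}. Finally, for the resolvents $J^a_\lambda(x):=x\#_{\lambda/(1+\lambda)}a$ the Trotter-Kato products
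\begin{equation}\label{eq:intro3}
\left(J^{a_k}_{t/(kl)}\circ\cdots\circ J^{a_1}_{t/(kl)}\right)^l(x)
\end{equation}
converge as $l\to\infty$ to the gradient flow whose stationary point is the barycenter \cite{stojkovic}.

Although $(\mathbb{P},d_\infty)$ is far from being $\CAT(0)$, Lim and P\'alfia proved all three theorems there, with the Karcher mean $\Lambda$ of \cite{lawsonlim} as the barycenter. The product formula is in \cite{limpalfia2} and the other two are in \cite{limpalfia3}. L\'eka and P\'alfia \cite{leka1,leka2} have extended the law of large numbers to further operator means. Much of the argument in \cite{limpalfia2,limpalfia3} is purely metric, but it also uses Taylor expansions in $\mathbb{P}$. This leaves the question whether there is one theory behind all these results, based on \eqref{eq:intro1} alone. There is some evidence for it. Every complete Busemann space has a barycentric map that is contractive for the Wasserstein distance $W_1$ \cite{essahib,navas}, and uniqueness of geodesics is not needed for this, see \cite{basso}. Moreover a smooth Finsler manifold that is Busemann convex has the geodesics of a Riemannian metric of nonpositive curvature \cite{ivanov}.

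In this paper we answer the question in the negative, even for compact and uniquely geodesic spaces. We construct a compact Busemann space, five points in it and a $1$-Lipschitz function $h$, such that for $Y_n$ independent and uniformly distributed on these points
\begin{equation*}
\liminf_{n\to\infty}h(S_n)<0<\limsup_{n\to\infty}h(S_n)\qquad\text{almost surely.}
\end{equation*}
For four of the points the no dice sequence and the products \eqref{eq:intro3} diverge as well (Theorem~\ref{T:Main}).

The divergence is caused by a singular line near which the space looks different at infinitely many scales. We show that this kind of behavior is necessary: if a proper space is a cone near each of its points, then the law of large numbers holds for every integrable $\mu$ and defines a $W_1$-contractive barycenter (Theorem~\ref{T:Conical}). No smoothness or uniform convexity is needed, and polyhedral spaces are covered. In such spaces the no dice sequence also converges. However, we give three points in a three-dimensional example for which the two cyclic orders lead to different limits (Theorem~\ref{T:Order}).

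Gromov \cite[6.$\mathrm{B}_1$(f)]{gromov} asked whether finite subsets of complete $\CAT(0)$ spaces have compact closed convex hulls. Basso, Krifon and Soultanis \cite{bks} found a counterexample in the much larger class of spaces with a conical bicombing, where the distinguished geodesics need not be unique or closed under taking subarcs. We obtain a counterexample with three points in a complete Busemann space (Theorem~\ref{T:Hull}). The $\CAT(0)$ case is not decided here.

The absence of a metric theory can be seen in $\mathbb{P}$ itself. For a distribution on $k$ points of diameter $D$, the expected error in the law of large numbers is at most $D/\sqrt{n}$ in a $\CAT(0)$ space \cite{sturm} and at most $D\sqrt{k/n}$ in a Banach space. In contrast, we find finitely many projections $P_i$ such that for the operators $e^{DP_i}$
\begin{equation*}
\E\,d_\infty(S_n,\Lambda)\geq D/3-11n
\end{equation*}
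for all $D>0$ and all $n$ (Theorem~\ref{T:Operators}).

Our metric examples come from one gluing construction, in which geodesics are refracted when they cross a line. We encode the metric by an asymmetric distance and an action of $\R$, as is usual for the Thompson metric, and as Haettel \cite{haettel} does for lattices. Two earlier counterexamples of a related nature should be mentioned. Kurtz and Pierre \cite{kurtz} showed that the Trotter formula can fail for general nonlinear contraction semigroups on a non-smooth Banach space, and Vigeral \cite{vigeral} showed that the values of a stochastic game can oscillate as the discount rate tends to zero. In those problems one may choose the nonexpansive maps. Here the maps are the motions along geodesics, for which all three limit theorems hold in every Banach space, so it is the space that has to be built.

Section 2 contains the definitions and an estimate for inductive means which is used in all the metric proofs. In section 3 we prove the positive result. In section 4 we introduce the gluing construction and the three-dimensional example. Section 5 is devoted to the compact counterexample and section 6 to convex hulls. In the last section we return to positive operators.

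\section{Preliminaries}

\begin{definition}[Segments and gauges]
A \emph{system of segments} on a set $X$ is a map $(x,y,s)\mapsto x\#_sy$ from $X\times X\times[0,1]$ to $X$ such that $x\#_0y=x$, $x\#_sy=y\#_{1-s}x$ and
\begin{equation}\label{eq:Consistent}
(x\#_sy)\#_u(x\#_{s'}y)=x\#_{(1-u)s+us'}y.
\end{equation}
The curves $s\mapsto x\#_sy$ are the \emph{segments}. A \emph{gauge} is a function $g:X\times X\to\R$ with $g(x,x)=0$, $g(x,z)\leq g(x,y)+g(y,z)$ and
\begin{equation}\label{eq:Gauge}
g(x\#_sy,x'\#_sy')\leq(1-s)g(x,x')+s\,g(y,y').
\end{equation}
\end{definition}

A gauge need not be symmetric or nonnegative. Sums and finite-valued suprema of gauges are gauges, and so is the transpose $(x,y)\mapsto g(y,x)$. By \eqref{eq:Consistent}, condition \eqref{eq:Gauge} says that $g(\gamma(s),\gamma'(s))$ is convex in $s$ for all segments $\gamma,\gamma'$. It gives $g(x,x\#_sy)\leq sg(x,y)$ and $g(x\#_sy,y)\leq(1-s)g(x,y)$, and the triangle inequality forces equality in both. Using this twice we get
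\begin{equation}\label{eq:Linear}
g(x\#_sy,x\#_{s'}y)=(s'-s)g(x,y),\qquad s\leq s'.
\end{equation}

\begin{definition}[Convex metric space, Busemann space]
A \emph{convex metric space} is a complete metric space $(X,d)$ with a system of segments for which $d$ is a gauge. It is a \emph{Busemann space} if it is uniquely geodesic, that is, if $x\#_sy$ is the only point $z$ with $d(x,z)=sd(x,y)$ and $d(z,y)=(1-s)d(x,y)$.
\end{definition}

In the language of \cite{descombes}, a convex metric space carries a reversible consistent convex bicombing. Closed balls are convex, so a closed ball of a Busemann space is a Busemann space. A space is \emph{proper} if its closed balls are compact.

We call the terms of the sequence $Y_n$ in \eqref{eq:intro2} the \emph{letters}. The \emph{path started from $x$ at time $n\geq0$} is defined by
\begin{equation*}
Z_{n,0}(x):=x,\qquad Z_{n,k}(x):=Z_{n,k-1}(x)\#_{\frac{1}{n+k}}Y_{n+k}.
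\end{equation*}
Thus $Z_{0,k}(x)=S_k$ for $k\geq1$, and $Z_{n,k}(S_n)=S_{n+k}$. Induction on $k$ in \eqref{eq:Gauge} gives
\begin{align}
(n+k)\,g(Z_{n,k}(x),Z_{n,k}(x'))&\leq n\,g(x,x'),\label{eq:Contract}\\
(n+k)\,g(x,Z_{n,k}(x))&\leq g(x,Y_{n+1})+\cdots+g(x,Y_{n+k}).\label{eq:Bounded}
\end{align}

\begin{lemma}[Block estimate]\label{L:Block}
Let $g$ be a gauge, $z\in X$, and let $n$ be a multiple of $N$. Then
\begin{equation*}
n\,g(z,S_n)\leq\sum_{l\in\{0,N,\ldots,n-N\}}(l+N)\,g(z,Z_{l,N}(z)).
\end{equation*}
\end{lemma}
\begin{proof}
Put $S_0:=z$. By the triangle inequality and \eqref{eq:Contract},
\begin{equation*}
(l+N)g(z,S_{l+N})\leq(l+N)g(z,Z_{l,N}(z))+l\,g(z,S_l).
\end{equation*}
Now sum over $l$.
\end{proof}

\begin{remark}\label{R:Block}
Suppose that $X$ is a convex metric space, $|g|\leq d$, and the letters are independent random variables with values in a finite set. Then the summands in Lemma~\ref{L:Block} are independent, and they are uniformly bounded by \eqref{eq:Bounded}. By Kolmogorov's strong law we may replace them by their expectations, at the cost of an error that is $o(n)$ almost surely.
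\end{remark}

\section{A law of large numbers in locally conical spaces}

\begin{definition}[Locally conical space]
A convex metric space is \emph{locally conical} if every point $o$ is the center of a ball on which
\begin{equation}\label{eq:Conical}
o\#_\kappa(x\#_sy)=(o\#_\kappa x)\#_s(o\#_\kappa y),\qquad \kappa,s\in[0,1].
\end{equation}
\end{definition}

In a Busemann space \eqref{eq:Conical} holds as soon as $d(o\#_\kappa x,o\#_\kappa y)=\kappa d(x,y)$ near $o$, since a homothety maps geodesics to geodesics. Hence every Busemann space that is a locally finite complex of normed polyhedra is locally conical. Locally finite $\CAT(0)$ cube complexes with the $\ell^p$-metric, $1<p<\infty$, are examples \cite{hhp}.

\begin{theorem}\label{T:Conical}
Let $X$ be a proper, locally conical convex metric space. Let $Y_n$ be independent random variables with $\E\,d(x,Y_n)<\infty$, whose laws are periodic in $n$. Then $S_n$ converges almost surely to a non-random point. In particular the no dice sequence of every finite tuple converges. If all $Y_n$ have the law $\mu$, then the limit $\Sigma(\mu)$ satisfies $\Sigma(\delta_x)=x$ and
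\begin{equation*}
d(\Sigma(\mu),\Sigma(\nu))\leq W_1(\mu,\nu).
\end{equation*}
\end{theorem}
\begin{proof}
The inductive means of two sequences satisfy $d(S_n,S_n')\leq\frac1n\sum_{i=1}^nd(Y_i,Y_i')$. Together with the scalar law of large numbers this gives the $W_1$-estimate, once convergence is known. Applied to $Y_i'=f(Y_i)$, where $f$ takes finitely many values and $\sup_i\E\,d(Y_i,f(Y_i))$ is small, it also reduces the theorem to letters with values in a finite set. Let $K$ be a closed ball containing this set, let $D$ be its diameter and $q$ the period of the laws. Put
\begin{equation*}
\Phi_s^N(x):=(\cdots(x\#_sY_1)\#_s\cdots)\#_sY_N,\qquad 0<s<1.
\end{equation*}

We first find the candidate for the limit. The random map $\Phi_s^q:K\to K$ is $(1-s)^q$-Lipschitz. If $\Psi_1,\Psi_2,\ldots$ are independent copies of it, then $\Psi_1\circ\cdots\circ\Psi_l(x)$ converges to a random point $\zeta_s$ whose law is invariant under $\Phi_s^q$. Changing the letter that is followed by exactly $i$ further steps moves $\zeta_s$ by at most $s(1-s)^iD$. So by the Efron-Stein inequality the variance of $d(\zeta_s,y)$ is at most $sD^2$ for each $y$. Choose $s_j\to0$ such that the laws of $\zeta_{s_j}$ converge weakly. Under the limit law every function $d(\cdot,y)$ has variance zero, so this law is $\delta_o$ for some $o\in K$. Thus $\eta_j:=\E\,d(\zeta_{s_j},o)\to0$. Invariance of the law and nonexpansiveness give
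\begin{equation}\label{eq1:T:Conical}
\E\,d(\Phi_{s_j}^N(o),o)\leq2\eta_j\qquad\text{for every multiple $N$ of $q$.}
\end{equation}

Next we transfer this estimate to all smaller step sizes. Fix $\theta\in(0,1]$ such that \eqref{eq:Conical} holds on the closed ball of radius $\theta D$ about $o$. For $s\leq\theta$ and $\kappa\in(0,1]$ put $x_k:=\Phi_{\kappa s}^k(o)$, and define points of this ball by
\begin{equation*}
y_0:=o,\qquad y_{k+1}:=y_k\#_{s/\theta}(o\#_\theta Y_{k+1}).
\end{equation*}
By \eqref{eq:Consistent} and \eqref{eq:Conical},
\begin{equation*}
x_{k+1}=x_k\#_{s/\theta}(x_k\#_{\kappa\theta}Y_{k+1}),\qquad
o\#_\kappa y_{k+1}=(o\#_\kappa y_k)\#_{s/\theta}(o\#_{\kappa\theta}Y_{k+1}).
\end{equation*}
Hence the distance between $x_k$ and $o\#_\kappa y_k$ grows in this step by at most $\frac{s}{\theta}d(x_k,o)\leq k\kappa s^2D/\theta$. It follows that
\begin{equation*}
\left|\kappa^{-1}d(\Phi^N_{\kappa s}(o),o)-d(y_N,o)\right|\leq D(Ns)^2/\theta.
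\end{equation*}
The point $y_N$ does not depend on $\kappa$. Comparing with $\kappa=1$ and using \eqref{eq1:T:Conical}, we obtain for large $j$ and all $s\leq s_j$
\begin{equation*}
\frac{\E\,d(\Phi^N_{s}(o),o)}{Ns}\leq\frac{2\eta_j}{Ns_j}+\frac{2DNs_j}{\theta}.
\end{equation*}
Given $\epsilon>0$, we can choose $j$ and a multiple $N$ of $q$ for which the right hand side is less than $\epsilon$.

Now let $l$ be a large multiple of $N$. If the step sizes $1/(l+k)$ in $Z_{l,N}(o)$ are replaced by $1/l$, then this point moves by at most $DN^2/l^2$, and the resulting point has the law of $\Phi_{1/l}^N(o)$. Therefore
\begin{equation*}
\limsup_{l\to\infty}\,(l+N)\,\E\,d(o,Z_{l,N}(o))\leq\epsilon N.
\end{equation*}
By Lemma~\ref{L:Block}, Remark~\ref{R:Block} and $d(S_n,S_{n+1})\leq D/n$ we conclude that $\limsup_nd(o,S_n)\leq\epsilon$ almost surely. Since $\epsilon$ was arbitrary, $S_n\to o$.
\end{proof}

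\section{Gluing of Thompson spaces}
The following notion isolates the order and the scalar multiplication of $\mathbb{P}$.

\begin{definition}[Thompson space]
A \emph{Thompson space} is a set $X$ with a system of segments, a gauge $g$ and an action $x\mapsto x+t$ of $\R$ such that
\begin{itemize}
\item[(i)] $g(x+t,y+t')=g(x,y)+t-t'$,
\item[(ii)] $(x+t)\#_s(y+t')=(x\#_sy)+((1-s)t+st')$,
\item[(iii)] $g(x,y)+g(y,x)=0$ only if $y\in x+\R$.
\end{itemize}
We put
\begin{equation*}
\rho(x,y):=\frac{g(x,y)+g(y,x)}{2},\quad\sigma(x,y):=\frac{g(x,y)-g(y,x)}{2},\quad d:=\rho+\sqrt{\rho^2+\sigma^2}.
\end{equation*}
The quotient $X/\R$, with the metric $\rho$ and the induced segments, is the \emph{base} of $X$.
\end{definition}

The cone $\mathbb{P}$ is a Thompson space with $g(A,B)=\log\|B^{-1/2}AB^{-1/2}\|$ and the action $A\mapsto e^tA$. In every Thompson space the relation $g(x,y)\leq0$ is a partial order for which $\#_s$ is monotone, and $\max\{g(x,y),g(y,x)\}=\rho+|\sigma|$ is the analogue of $d_\infty$. We use the equivalent metric $d$ in order to make geodesics unique.

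Given a point $o\in X$, we define the \emph{radius} $r(x):=\rho(x,o)$ and the \emph{height} $h(x):=\sigma(x,o)$. Then
\begin{equation}\label{eq:rh}
g(x,o)=r(x)+h(x),\qquad g(o,x)=r(x)-h(x).
\end{equation}
By the triangle inequality both $g(x,o)-g(y,o)$ and $g(o,y)-g(o,x)$ lie between $-g(y,x)$ and $g(x,y)$. Taking their average we get
\begin{equation}\label{eq:hLip}
|h(x)-h(y)-\sigma(x,y)|\leq\rho(x,y).
\end{equation}
In particular $h$ is $1$-Lipschitz for $d$, and $g(x,y)\geq h(x)-h(y)$.

\begin{lemma}\label{L:Metric}
If the base of a Thompson space $X$ is a Busemann space, then $(X,d)$ is a Busemann space. It is bi-Lipschitz equivalent to the product of the base and $\R$.
\end{lemma}
\begin{proof}
We have $d(x,y)=F(g(x,y),g(y,x))$, where
\begin{equation*}
F(u,v):=\frac{u+v}{2}+\sqrt{\frac{u^2+v^2}{2}},\qquad u+v\geq0.
\end{equation*}
The function $F$ is convex and positively homogeneous, and both of its partial derivatives are positive where $u+v>0$. Hence $d$ is a gauge, and it is a metric by (i) and (iii). By \eqref{eq:hLip} the bijection $x\mapsto(x+\R,h(x))$ is bi-Lipschitz, so $X$ is complete.

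Suppose that $d(x,z)=sd(x,y)$ and $d(z,y)=(1-s)d(x,y)$. Consider the vectors $p=(g(x,z),g(z,x))$, $q=(g(z,y),g(y,z))$ and $w=(g(x,y),g(y,x))$. Then $w\leq p+q$ coordinatewise, and
\begin{equation*}
F(w)\leq F(p+q)\leq F(p)+F(q)=F(w).
\end{equation*}
Strict monotonicity gives $w=p+q$, and the equality case of the Euclidean triangle inequality gives $p=sw$, $q=(1-s)w$. Since the base is uniquely geodesic, $z\in(x\#_sy)+\R$. Finally $g(x,z)=g(x,x\#_sy)$ implies $z=x\#_sy$.
\end{proof}

The gluing rests on the following observation.

\begin{lemma}\label{L:Affine}
The height is affine along every segment that meets the line $o+\R$.
\end{lemma}
\begin{proof}
Let $\gamma(s)=x\#_sy$ and $\gamma(s_0)=o+t_0$. By \eqref{eq:Linear}, applied to $g$ and to its transpose,
\begin{equation*}
h(\gamma(s))-t_0=\sigma(\gamma(s),\gamma(s_0))=(s_0-s)\sigma(x,y)
\end{equation*}
on both sides of $s_0$.
\end{proof}

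Let $X_1,\ldots,X_k$ be Thompson spaces with points $o_\alpha\in X_\alpha$. Their \emph{wedge} $X$ is the disjoint union in which the points $o_\alpha+t$ are identified for each $t$. We call the $X_\alpha$ the \emph{pieces} and the common line $o+\R$ the \emph{spine}. Inside a piece we keep the given gauge and segments. If $x,y$ lie off the spine in different pieces, we put
\begin{equation}\label{eq:WedgeGauge}
g(x,y):=g(x,o)+g(o,y).
\end{equation}
This formula is also valid when $x$ or $y$ is on the spine. The segment from $x$ to $y$ is defined as follows: in the base it runs with constant speed along the segments from $x$ to $o$ and from $o$ to $y$, and its height is affine. By Lemma~\ref{L:Affine} it consists of two affinely reparametrized segments of the pieces. We say that it \emph{crosses} the spine at the parameter $r(x)/(r(x)+r(y))$.

\begin{proposition}[Gluing]\label{P:Wedge}
The wedge is a Thompson space. If the bases of the pieces are Busemann spaces, then so are the base of $X$ and $(X,d)$.
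\end{proposition}
\begin{proof}
The identity \eqref{eq:Consistent}, conditions (i)--(iii) and the triangle inequality follow directly from the definitions. The base of $X$ is the union of the bases joined at one point, which is complete and uniquely geodesic if they are. In view of Lemma~\ref{L:Metric} it remains to prove that the continuous function $f(s):=g(\gamma(s),\gamma'(s))$ is convex for any two segments. For this it is enough to show, for each $s_0\in(0,1)$ and all small $\epsilon>0$, that
\begin{equation}\label{eq:P:Wedge}
f(s_0+\epsilon)+f(s_0-\epsilon)\geq2f(s_0).
\end{equation}

Suppose that neither segment crosses at $s_0$. Then near $s_0$ each of them lies in a single piece. If it is the same piece, $f$ is convex near $s_0$ by assumption. Otherwise $f=g(\gamma,o)+g(o,\gamma')$ near $s_0$, and both terms are convex.

So assume that $\gamma$ crosses at $s_0$. The case of $\gamma'$ follows by transposing $g$ and reversing the action. If $\gamma'(s_0)$ is on the spine, then $h\circ\gamma-h\circ\gamma'$ is affine. This function is a minorant of $f$ and agrees with $f$ at $s_0$, which proves \eqref{eq:P:Wedge}.

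If $\gamma'(s_0)$ is off the spine, then near $s_0$ the segment $\gamma'$ lies in one piece. Write $\gamma_\pm=\gamma(s_0\pm\epsilon)$ and $\gamma'_\pm=\gamma'(s_0\pm\epsilon)$. At least one of $\gamma_\pm$, say $\gamma_+$, is outside this piece. By \eqref{eq:WedgeGauge}, \eqref{eq:rh} and the triangle inequality,
\begin{equation*}
\begin{split}
g(\gamma_+,\gamma'_+)&=r(\gamma_+)+h(\gamma_+)+g(o,\gamma'_+),\\
g(\gamma_-,\gamma'_-)&\geq g(o,\gamma_-')-g(o,\gamma_-)=-r(\gamma_-)+h(\gamma_-)+g(o,\gamma'_-).
\end{split}
\end{equation*}
Here $r(\gamma_+)=r(\gamma_-)$, the function $h\circ\gamma$ is affine, and $g(o,\gamma')$ is convex near $s_0$. So the sum of the two lines is at least $2h(\gamma(s_0))+2g(o,\gamma'(s_0))=2f(s_0)$.
\end{proof}

Our pieces will be of the following kind. Let $W$ be a Busemann space whose metric is $\frac12(c(w,w')+c(w',w))$ for a gauge $c$. The \emph{cylinder} over $W$ is the Thompson space $W\times\R$ with coordinatewise segments and
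\begin{equation*}
g((w,\tau),(w',\tau')):=c(w,w')+\tau-\tau'.
\end{equation*}
With respect to the point $o=(w_0,0)$ its height is
\begin{equation}\label{eq:Twist}
h(w,\tau)=\tau+m(w),\qquad m(w):=\tfrac12\left(c(w,w_0)-c(w_0,w)\right).
\end{equation}
By \eqref{eq:Linear} we have $m(w_0\#_sw)=sm(w)$. A \emph{page} of length $\beta$ is the cylinder over $[0,\beta]$ with $c(w,w')=|w-w'|$ and $w_0=0$. On a page $m=0$. We call $(\beta,0)$ the \emph{tip} of the page.

In a wedge of cylinders $\tau$ is affine along the segments inside a piece, whereas $\tau+m$ is affine along those that cross the spine. If $m$ is not affine, repeated crossings can therefore produce a drift along the spine. The simplest example is the plane $W=\C$ with $w_0=0$ and
\begin{equation}\label{eq:Plane}
c(w,w'):=|w-w'|+m(w-w'),\qquad m(Re^{i\vartheta}):=\frac{R\cos3\vartheta}{8}.
\end{equation}
The function $\varphi(\vartheta)=1+\frac18\cos3\vartheta$ satisfies $\varphi+\varphi''\geq0$. Thus $|w|+m(w)$ is convex and $c$ is a gauge. As $m$ is odd, the metric of $W$ is the Euclidean one, and the notation agrees with \eqref{eq:Twist}.

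\begin{theorem}\label{T:Order}
There are a three-dimensional, proper, locally conical Busemann space and points $a_1,a_2,b$ in it, such that the no dice sequences of $(a_1,a_2,b)$ and $(a_2,a_1,b)$ have different limits.
\end{theorem}
\begin{proof}
Take the wedge of the cylinder over \eqref{eq:Plane} and a page of length $6$ with tip $b$. It is locally conical, since near each point the linear dilations of the pieces are homotheties. Let $a_1,a_2$ be the points of height $0$ over $4$ and $4i$.

Consider a path which at time $n$ is in the page, with radius $1/n$ and height $H/n$. After the letter $a_1$ it lies over $3/(n+1)\in\C$ and has height $H/(n+1)$. The letter $a_2$ takes it to the point
\begin{equation*}
(w,\tau)=\frac{1}{n+2}\left(3+4i,\;H-m(3)-m(4i)\right).
\end{equation*}
Since $|3+4i|=5$, after the letter $b$ it is in the page again, with radius $1/(n+3)$ and height $(H+\Delta)/(n+3)$, where
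\begin{equation*}
\Delta=m(3+4i)-m(3)-m(4i)=-\tfrac{24}{25}.
\end{equation*}
So this path converges to $o+\Delta/3$, and by \eqref{eq:Contract} the no dice sequence has the same limit. For the order $(a_2,a_1,b)$ the same computation gives $\Delta=m(4+3i)-m(3i)-m(4)=-\frac{18}{25}$.
\end{proof}

\section{Divergence in a compact Busemann space}
We now construct a base $W$ for which the sign of $m$, as seen by paths with small steps, alternates from one scale to the next.

Let $T$ be the tripod made of three copies of $[0,3]$ joined at $0$. We number the legs by $0,1,2$ and write $[x]_\alpha$ for the point $x$ of the leg $\alpha$. Put $\epsilon_j:=2^{-j^2}$ for $j\geq0$ and
\begin{equation*}
\mathcal{T}:=\left\{(y_j)_{j\geq0}:y_j\in T,\ d_T(y_i,y_j)\leq|\epsilon_i-\epsilon_j|\text{ for all }i,j\right\}.
\end{equation*}
This set is closed under coordinatewise segments by \eqref{eq:intro1}, and it is compact in the supremum metric by the Arzel\`a-Ascoli theorem. It contains the sequences
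\begin{equation*}
v_j:=[\epsilon_j]_0,\qquad v^0_j:=[2+\epsilon_j]_0,\qquad v^1_j:=[1-\epsilon_j]_1,\qquad v^2_j:=[1-\epsilon_j]_2.
\end{equation*}
The distances from $v_j$ to $v_j^0,v_j^1,v_j^2$ are $2,1,1$. Starting at $v_j$, a step towards $v^1_j$ and a step towards $v^2_j$ add up if they are much shorter than $\epsilon_j$, and they cancel if they are much longer.

Let $W:=\mathcal{T}\times\mathcal{T}\times[0,1]$ and $w_0:=(v,v,0)$. For $w=(y,z,\lambda)$ and $w'=(y',z',\lambda')$ put $p_j:=d_T(y_j,y_j')$, $q_j:=d_T(z_j,z_j')$ and
\begin{gather*}
U_+:=\sup_{j\text{ even}}(p_j+q_{j+1}),\qquad U_-:=\sup_{j\text{ odd}}(p_j+q_{j+1}),\\
V:=\Big((\lambda-\lambda')^2+\sum_{j\geq0}2^{-j-1}(p_j^2+q_j^2)\Big)^{1/2},\\
c(w,w'):=\max\{U_++\lambda-\lambda',\,U_--\lambda+\lambda'\}+V.
\end{gather*}
Then $c$ is a nonnegative gauge. Its symmetric part $\rho$ is equivalent to the supremum metric, so $W$ is compact. Moreover $\rho$ is the sum of $V$ and a pseudometric, so a point that lies between two points for $\rho$ lies between them for $V$. Since $V$ is the metric of an $\ell^2$-product of trees, such a point is on the segment. Thus $W$ is a Busemann space.

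From now on $p_j,q_j,U_\pm,V$ are evaluated at the pair $(w,w_0)$. From the definition of $c$ we get
\begin{equation}\label{eq:rm}
\begin{split}
r(w)&=\tfrac12(U_++U_-)+\max\left\{\lambda,\tfrac12|U_+-U_-|\right\}+V,\\
m(w)&=\text{the point of $[-\lambda,\lambda]$ nearest to }\tfrac12(U_+-U_-).
\end{split}
\end{equation}

Let $X$ be the wedge of the cylinder over $W$ and two pages of length $\beta:=7+3\sqrt2$. By Proposition~\ref{P:Wedge} and Lemma~\ref{L:Metric} it is a proper Busemann space. Let $a_1,a_2,a_3$ be the points with $\tau=0$ over
\begin{equation*}
(v^1,v^1,1),\qquad(v^2,v^2,1),\qquad(v^1,v^0,1),
\end{equation*}
and let $a_4,a_5$ be the tips of the pages. By \eqref{eq:rm} we have $m(a_i)=h(a_i)=0$ for all $i$, and
\begin{equation}\label{eq:Radii}
r(a_1)=r(a_2)=3+\sqrt3,\qquad r(a_3)=4+\sqrt6,\qquad r(a_4)=r(a_5)=\beta.
\end{equation}
On $W$ we have $m(w)-m(w')\leq c(w,w')\leq2\rho(w,w')$, and on the pages $m=0$. So $m$ is $2$-Lipschitz for $\rho$ on all of $X$.

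In the rest of this section the letters belong to $\{a_1,\ldots,a_5\}$. We observe the inductive means in the time intervals
\begin{equation*}
I_j:=\left[\frac{j}{\epsilon_j},\frac{1}{j\epsilon_{j+1}}\right].
\end{equation*}
The ratio of the endpoints of $I_j$ is $2^{2j+1}/j^2$, which tends to infinity.

\begin{lemma}\label{L:Window}
Fix $N\in\mathbb{N}$ and $\eta>0$. If $j$ is large enough, then the following hold whenever $0\leq k\leq N$ and $n,n+k\in I_j$, with $x:=Z_{n,k}(o)$.
\begin{itemize}
\item[(i)] For any letters, $(-1)^j(n+k)m(x)\geq-\eta$.
\item[(ii)] If $k=3L$ and the letters are $L$ copies of $a_1$, followed by $L$ copies of $a_2$ and $L$ copies of $a_3$, then
\begin{equation*}
|(-1)^j(n+k)m(x)-L|\leq\eta,\qquad|(n+k)r(x)-\beta L|\leq\eta.
\end{equation*}
\end{itemize}
\end{lemma}
\begin{proof}
Let $j\geq\max\{N,2\}$, so that $N/n\leq\epsilon_j$. We claim that if $x$ lies over $(y,z,\lambda)\in W$, then there are numbers $\xi,\zeta\geq-k/(n+k)$ with
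\begin{equation}\label{eq1:L:Window}
y_i=[\epsilon_i+\xi]_0,\qquad z_i=[\epsilon_i+\zeta]_0\qquad\text{for all }i\leq j.
\end{equation}
We use induction on $k$, and write $s=1/(n+k)$ for the size of the $k$th step. If this step takes place inside the cylinder, it replaces $\xi$ by $(1-s)\xi-s$, and $\zeta$ by $(1-s)\zeta-s$ or $(1-s)\zeta+2s$. Indeed these numbers are at least $-k/(n+k)\geq-\epsilon_j$, so no coordinate with $i\leq j$ leaves the leg $0$. A step from the cylinder towards a tip either leaves the cylinder or multiplies $\xi$ and $\zeta$ by a number in $[0,1]$. A step from a page which enters the cylinder ends over the same point of $W$ as $o\#_{s'}a$, where $a$ is the letter and $s'\leq s$. This proves the claim.

In (i) we may assume that $x$ is in the cylinder. By \eqref{eq1:L:Window} we have $p_i=p$ and $q_i=q$ for all $i\leq j$, where $p=|\xi|$ and $q=|\zeta|$. Put $p':=p_{j+1}$ and $q':=q_{j+1}$. For $i>j$ the definition of $\mathcal{T}$ gives $|p_i-p'|\leq2\epsilon_{j+1}$ and $|q_i-q'|\leq2\epsilon_{j+1}$. Hence, up to errors of at most $4\epsilon_{j+1}$, the suprema over the indices of the same parity as $j$ and of the opposite parity are
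\begin{equation}\label{eq2:L:Window}
\max\{p+q,\,p+q',\,p'+q'\}\qquad\text{and}\qquad\max\{p+q,\,p'+q'\}.
\end{equation}
By \eqref{eq:rm} this implies $(-1)^jm(x)\geq-4\epsilon_{j+1}$. Since $(n+k)\epsilon_{j+1}\leq1/j$, we obtain (i).

In (ii) the path stays in the cylinder, and the above recursion gives
\begin{equation*}
(n+k)p=3L,\qquad q=0,\qquad(n+k)\lambda=3L.
\end{equation*}
To compute $p'$ and $q'$, replace $v_{j+1},v^0_{j+1},v^1_{j+1},v^2_{j+1}$ by the center of $T$ and $[2]_0,[1]_1,[1]_2$. This moves the coordinates with index $j+1$ of the path by at most $\epsilon_{j+1}$. After the replacement the first $2L$ steps take place on the interval formed by the legs $1$ and $2$, and they end at the center. The last $L$ steps lead to $[L/(n+k)]_1$ and $[2L/(n+k)]_0$ respectively. Thus
\begin{equation*}
(n+k)p'=L+O(1/j),\qquad(n+k)q'=2L+O(1/j).
\end{equation*}
After multiplication by $n+k$ the two numbers in \eqref{eq2:L:Window} therefore tend to $5L$ and $3L$ as $j\to\infty$, and $V$ tends to $3\sqrt2L$, uniformly in $n$. Now (ii) follows from \eqref{eq:rm}.
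\end{proof}

Put $u_j:=r-(-1)^jh$. By \eqref{eq:rh} this is $g(o,\cdot)$ for even $j$ and $g(\cdot,o)$ for odd $j$, so Lemma~\ref{L:Block} applies to it. Note that $u_j(x)\leq-\kappa$ implies $(-1)^jh(x)\geq\kappa$.

\begin{lemma}\label{L:Drift}
Let the letters be independent and uniformly distributed on $\{a_1,\ldots,a_5\}$. There is an $N$ such that for all large $j$ and all $n$ with $n,n+N\in I_j$,
\begin{equation*}
(n+N)\,\E\,u_j(Z_{n,N}(o))\leq-1.
\end{equation*}
\end{lemma}
\begin{proof}
Let $L:=600$, let $N\geq12L$ be chosen later, and apply Lemma~\ref{L:Window} with $\eta:=1/(N+1)$. Write $x_k=Z_{n,k}(o)$ and
\begin{equation*}
R_k:=(n+k)r(x_k),\quad H_k:=(-1)^j(n+k)h(x_k),\quad M_k:=(-1)^j(n+k)m(x_k).
\end{equation*}
Let $a$ be the next letter. If $x_k$ and $a$ lie in a common piece, then $h-m$ is affine on the segment between them, so
\begin{equation}\label{eq1:L:Drift}
R_{k+1}\leq R_k+r(a),\qquad H_{k+1}-M_{k+1}=H_k-M_k.
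\end{equation}
Otherwise $H_{k+1}=H_k$, and in the base the path moves towards $o$ and possibly on towards $a$. Since $m$ is linear on segments issuing from $o$ and $m(a)=0$, in this case
\begin{equation}\label{eq2:L:Drift}
R_{k+1}=|R_k-r(a)|,\qquad H_{k+1}-M_{k+1}=H_k-M_k+\min\left\{1,\frac{r(a)}{R_k}\right\}M_k.
\end{equation}

We first show that the path stays near the spine. By \eqref{eq:Radii} every letter has radius less than $12$. The sums of the radii of the letters in the three pieces are $10+2\sqrt3+\sqrt6<16$, $\beta$ and $\beta$, and each of these is smaller than the sum of the other two by more than $5$. Therefore
\begin{equation*}
\E\left(R_{k+1}^2\mid x_0,\ldots,x_k\right)\leq R_k^2-2R_k+144.
\end{equation*}
Summing over $k$ we get $\E R_N\leq12\sqrt N$ and $\sum_{k<N}\E R_k\leq72N$. By Markov's inequality the expected number of $k<N$ with $R_k>288$ is at most $N/4$. So the expected number of $k<N-3L$ with $R_k\leq288$ is at least $N/2$.

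Call such an index $k$ \emph{good} if the next $3L$ letters are those of Lemma~\ref{L:Window}(ii), and the letter after them is $a_4$. The expected number of good indices is at least $5^{-3L-1}N/2$. For a good $k$ we compare our path with the path started from $o$ at time $n+k$. By \eqref{eq:Contract} for the gauge $\rho$, the Lipschitz property of $m$ and Lemma~\ref{L:Window}(ii),
\begin{equation*}
M_{k+3L}\geq L-\eta-2\cdot288\geq1.
\end{equation*}
In particular $x_{k+3L}$ lies in the cylinder and off the spine. Also $R_{k+3L}\leq288+16L<10^4$. So by \eqref{eq2:L:Drift} the letter $a_4$ increases $H-M$ by at least $10^{-3}$. On the other hand, by \eqref{eq1:L:Drift}, \eqref{eq2:L:Drift} and Lemma~\ref{L:Window}(i), no step decreases $H-M$ by more than $\eta$, and $M_N\geq-\eta$. Altogether
\begin{equation*}
\E(R_N-H_N)\leq12\sqrt N+(N+1)\eta-10^{-3}\,5^{-3L-1}N/2.
\end{equation*}
The right hand side is at most $-1$ if $N$ is large enough.
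\end{proof}

\begin{theorem}\label{T:Main}
There are a compact Busemann space, points $o,a_1,\ldots,a_5$ in it and a $1$-Lipschitz function $h$ with the following properties.
\begin{itemize}
\item[(i)] If the $Y_n$ are independent and uniformly distributed on $\{a_1,\ldots,a_5\}$, then there are $\kappa>0$ and non-random times $n_j\to\infty$ such that almost surely
\begin{equation*}
\liminf_{j\to\infty}\,(-1)^jh(S_{n_j})\geq\kappa.
\end{equation*}
Thus $S_n$ diverges almost surely, and it does not converge in distribution.
\item[(ii)] The no dice sequence of $(a_1,a_2,a_3,a_4)$ diverges.
\item[(iii)] For every $t>0$ the Trotter-Kato products \eqref{eq:intro3} of $a_1,a_2,a_3,a_4$ diverge at $x=o$.
\end{itemize}
\end{theorem}
\begin{proof}
Take a closed ball of $X$ that contains $o,a_1,\ldots,a_5$.

(i) Let $N$ be given by Lemma~\ref{L:Drift} and let $n_j$ be the largest multiple of $N$ in $I_j$. Apply Lemma~\ref{L:Block} and Remark~\ref{R:Block} with $z=o$, both to $g$ and to its transpose. The blocks that begin before $I_j$ contribute $O(j/\epsilon_j)=o(n_j)$, and each of the remaining blocks has expectation at most $-1$. Hence $\limsup_ju_j(S_{n_j})\leq-1/N$ almost surely, and we may take $\kappa=1/N$.

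(ii) Let $n,n+4\in I_j$, and let the letters after time $n$ be $a_1,a_2,a_3,a_4$. During the first three steps of the path started from $o$ we have $\tau=0$, that is $h=m$. So Lemma~\ref{L:Window}(ii) with $L=1$ gives $H_3=1+o(1)$ and $R_3=\beta+o(1)$, in the notation of the previous proof. The fourth step gives $H_4=H_3$ and $R_4=|R_3-\beta|$. Thus
\begin{equation}\label{eq:T:Main}
(n+4)\,u_j(Z_{n,4}(o))=-1+o(1)
\end{equation}
as $j\to\infty$, uniformly in $n$. As in (i), Lemma~\ref{L:Block} with $N=4$ yields $\liminf_j(-1)^jh(S_{n_j})\geq1/4$.

(iii) The product is $F^l(o)$, where $F(x)=(((x\#_sa_1)\#_sa_2)\#_sa_3)\#_sa_4$ and $s=t/(4l+t)$. For each large $j$ choose $l=l_j$ such that $n:=\lfloor1/s\rfloor$ and $n+4$ lie in $I_j$. Then $d(F(o),Z_{n,4}(o))=O(s^2)$, so $u_j(F(o))=-s(1+o(1))$ by \eqref{eq:T:Main}. The triangle inequality and \eqref{eq:Gauge} give $u_j(F(x))\leq u_j(F(o))+(1-s)^4u_j(x)$. Therefore
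\begin{equation*}
u_j(F^l(o))\leq\frac{1-(1-s)^{4l}}{1-(1-s)^4}\,u_j(F(o))\longrightarrow-\frac{1-e^{-t}}{4}
\end{equation*}
as $j\to\infty$. So the heights of the products do not converge.
\end{proof}

\begin{remark}
The space $X$ is a Thompson space. Hence the conclusions of Theorem~\ref{T:Main} also hold for its Thompson metric, and the means $\#_s$ are monotone and jointly homogeneous as in $\mathbb{P}$. Adding these order properties to \eqref{eq:intro1} does not restore the limit theorems.
\end{remark}

The construction uses a supremum metric on an infinite product, and we do not know whether this can be avoided.

\begin{problem}
Does the law of large numbers for inductive means hold in every finite dimensional proper Busemann space, or in every uniformly convex Busemann space?
\end{problem}

\section{A non-compact convex hull of three points}
Inductive means lie in the convex hull of their letters. So to prove that a hull is not compact, it suffices to find a no dice sequence that has a subsequence whose terms are uniformly separated.

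\begin{lemma}\label{L:Slow}
For each $\epsilon>0$ there are a Busemann space $X_\epsilon$, points $b_0,b_1,b_2$ at mutual distances at most $4+6\epsilon$ and a $1$-Lipschitz function $h_0$, such that the no dice sequence of $(b_0,b_1,b_2)$ satisfies
\begin{equation*}
|h_0(S_n)|\leq4n\epsilon\quad\text{for all }n,\qquad\lim_{n\to\infty}h_0(S_n)<-\tfrac18.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi i/3}$. To the cylinder over \eqref{eq:Plane} we attach, one after the other, three pages of length $1$ at the points $o_k:=(\epsilon\omega^k,0)$, $k=0,1,2$. Let $b_k$ be their tips. By Proposition~\ref{P:Wedge} the result $X_\epsilon$ is a Busemann space. Its gauge does not depend on the order in which the pages are attached, and by uniqueness of geodesics neither do its segments. We have $0\leq g(o_k,o_{k'})\leq\frac98\sqrt3\epsilon\leq2\epsilon$, which gives the bound on the distances.

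Put $h_k:=\sigma(\cdot,o_k)$. Regarding the $k$th page as the last one attached, we see that $h_k$ is affine on every segment that ends at $b_k$, and $h_k(b_k)=0$. By the triangle inequality $|h_k-h_0|\leq2\epsilon$. Hence
\begin{equation*}
|h_0(x\#_sb_k)|\leq|h_0(x)|+4\epsilon,\qquad|h_0(b_k)|\leq2\epsilon,
\end{equation*}
and the first assertion follows by induction.

Now let $x=(w,\tau)$ be near $z:=(0,-\frac18)$, and let $e_k(w)$ be the unit vector in the direction of $w-\epsilon\omega^k$. We have $h_k(x)=\tau+m(w-\epsilon\omega^k)$. Since $h_k$ is affine on the segment from $x$ to $b_k$, for small $s$ we get
\begin{equation*}
x\#_sb_k=x+s\left(-(1+|w-\epsilon\omega^k|)\,e_k(w),\ m(e_k(w))-\tau\right).
\end{equation*}
These three vector fields are smooth near $z$. As $m(-\omega^k)=-\frac18$, their values at $z$ are $((1+\epsilon)\omega^k,0)$, and these add up to zero. Consequently $d(z,Z_{n,3}(z))=O(n^{-2})$, with a constant depending on $\epsilon$, and Lemma~\ref{L:Block} gives $S_n\to z$. Finally $h_0(z)=-(1+\epsilon)/8$.
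\end{proof}

\begin{theorem}\label{T:Hull}
There is a complete Busemann space containing three points whose closed convex hull is not compact.
\end{theorem}
\begin{proof}
Put $n_1:=1$. Given $n_l$, let $(X^l,d_l)$ be the space of Lemma~\ref{L:Slow} with $\epsilon=1/(64n_l)$, and choose $n_{l+1}>n_l$ such that $h_0(S_n)\leq-\frac18$ in $X^l$ for all $n\geq n_{l+1}$. Since $|h_0(S_{n_l})|\leq\frac{1}{16}$ in $X^l$, we have
\begin{equation}\label{eq:T:Hull}
d_l(S_{n_l},S_{n_{l'}})\geq\tfrac{1}{16}\qquad\text{for all }l'>l.
\end{equation}
Consider the sequences $x\in\prod_lX^l$ for which $d_l(x_l,b_0)$ is bounded, with coordinatewise segments and the metric
\begin{equation*}
d(x,y):=\sup_ld_l(x_l,y_l)+\Big(\sum_l2^{-l}d_l(x_l,y_l)^2\Big)^{1/2}.
\end{equation*}
This is a convex metric space. If $z$ lies between $x$ and $y$ for $d$, then it does so for the second summand. The equality case of Minkowski's inequality then gives $z_l=x_l\#_sy_l$ with one $s$ for all $l$. So the space is a Busemann space. The points $b_0,b_1,b_2$ of the factors define three points of it, and by \eqref{eq:T:Hull} their convex hull contains an infinite $\frac1{16}$-separated set.
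\end{proof}

\section{Non-uniform convergence to $\Lambda$}
Recall that the Karcher mean $\Lambda(\mu)$ of a finitely supported probability measure on $\mathbb{P}$ is the unique solution $X$ of $\int\log(X^{-1/2}AX^{-1/2})d\mu(A)=0$, and that it is monotone and homogeneous \cite{lawsonlim}. We need the following inequality, which for matrices is due to Yamazaki \cite{yamazaki}. We include his argument.

\begin{lemma}\label{L:Yamazaki}
If $\int\log A\,d\mu(A)\leq\alpha I$, then $\Lambda(\mu)\leq e^\alpha I$.
\end{lemma}
\begin{proof}
We may assume that $\alpha=0$. The resolvent $J(X):=\Lambda(\frac12\mu+\frac12\delta_X)$ is monotone, and it is a $\frac12$-contraction for $d_\infty$ with fixed point $\Lambda(\mu)$, see \cite[section 5]{limpalfia2}. The operator $B:=\exp(-\int\log A\,d\mu(A))$ satisfies $B\geq I$ and $J(B)=I$. Hence $J(I)\leq I$, and $\Lambda(\mu)=\lim_nJ^n(I)\leq I$.
\end{proof}

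Let $k:=10^5$. A word $w=(w_1,\ldots,w_\ell)$ in the symbols $1,\ldots,k$ is called \emph{sparse} if equal symbols are more than $50$ positions apart. Let $V_1,V_2$ be isometries with orthogonal ranges on a separable Hilbert space $\mathcal{K}\neq\{0\}$. For a sparse word put
\begin{equation*}
\mathcal{H}_w:=\left\{f\in\mathcal{K}^\ell:f_j=V_1^*f_{j-1}+V_2^*f_{j-2}\text{ for }3\leq j\leq\ell\right\}.
\end{equation*}
Define positive operators $Q_j$ on $\mathcal{H}_w$ by $\langle Q_jf,f\rangle=\|f_j\|^2$. Let $P_i$ be the support projection of $\sum_{j:w_j=i}Q_j$. Then
\begin{equation}\label{eq:Q}
\sum_jQ_j=I,\qquad Q_j\leq P_{w_j},\qquad Q_j\leq2Q_{j-1}+2Q_{j-2}\quad(j\geq3).
\end{equation}

\begin{lemma}\label{L:Projections}
We have $\|Q_j\|\geq57^{-2}$ for all $j$, and $\sum_{i=1}^kP_i\leq114^2I$.
\end{lemma}
\begin{proof}
Given $j$ and $x\in\mathcal{K}$, define $(f_l)_{l\in\mathbb{Z}}$ by $f_l:=0$ for $l>j+1$,
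\begin{equation*}
f_{j+1}:=-V_1V_2^*x,\qquad f_j:=x,\qquad f_{j-1}:=\tfrac12V_1x+V_2(f_{j+1}-V_1^*x),
\end{equation*}
and $f_{l-1}:=\frac12(V_1f_l+V_2f_{l+1})$ for $l\leq j-1$. Using $V_1^*V_1=V_2^*V_2=I$ and $V_1^*V_2=0$, one checks that $f_l=V_1^*f_{l-1}+V_2^*f_{l-2}$ for all $l$. For $l\leq j-1$ we have $\|f_{l-1}\|^2=\frac14(\|f_l\|^2+\|f_{l+1}\|^2)$, and by induction
\begin{equation}\label{eq:L:Projections}
\|f_l\|\leq3\cdot0.9^{|l-j|}\|x\|\qquad\text{for all }l.
\end{equation}
Let $G_jx\in\mathcal{H}_w$ be the restriction of this sequence to $1\leq l\leq\ell$. By \eqref{eq:L:Projections} and the Schur test, the map $G(x_1,\ldots,x_\ell):=\sum_jG_jx_j$ has norm at most $57$. As $(G_jx)_j=x$, the first assertion follows.

Fix $i$, let $C=\{j:w_j=i\}$, and let $E:\mathcal{H}_w\to\mathcal{K}^C$ be the restriction map. Since $w$ is sparse, the operator $EG$ on $\mathcal{K}^C$ differs from the identity by at most $6\sum_{l>50}0.9^l<\frac12$ in norm. So $E$ has a right inverse of norm at most $114$. This implies $P_i\leq114^2E^*E=114^2\sum_{j\in C}Q_j$, and it remains to sum over $i$.
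\end{proof}

\begin{theorem}\label{T:Operators}
There are projections $P_1,\ldots,P_k$ on a separable Hilbert space with the following property. For $D>0$ let $A_i:=e^{DP_i}$, so that $d_\infty(A_i,A_j)\leq D$, and let $\mu:=\frac1k\sum_i\delta_{A_i}$. If the $Y_n$ are independent with law $\mu$, or if they run periodically through $A_1,\ldots,A_k$, then for all $n$
\begin{equation*}
\E\,d_\infty(S_n,\Lambda(\mu))\geq\frac{D}{3}-11n.
\end{equation*}
In particular there is no estimate $\E\,d_\infty(S_n,\Lambda(\mu))\leq\epsilon(k,n)\,\mathrm{diam}(\mathrm{supp}\,\mu)$ with $\epsilon(k,n)\to0$ as $n\to\infty$.
\end{theorem}
\begin{proof}
We take the direct sum of the above projections over all sparse words. By Lemma~\ref{L:Projections} and Lemma~\ref{L:Yamazaki} we have $\Lambda(\mu)\leq e^{0.13D}I$, hence
\begin{equation}\label{eq1:T:Operators}
d_\infty(S_n,\Lambda(\mu))\geq\log\|S_n\|-0.13D.
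\end{equation}
Fix $n$. We may assume that $\gamma:=D/2-n\log4$ is positive, since otherwise the assertion is trivial. Read the indices of $Y_1,\ldots,Y_n$ in turn, and keep an index if it differs from the last $50$ indices kept. This gives a sparse word $w$ of some length $\ell$, read at times $n_1<\cdots<n_\ell$. In the periodic case $\ell=n$, and in the random case $\E\,\ell\geq(1-50/k)n$.

We now work on the summand $\mathcal{H}_w$ and claim that
\begin{equation}\label{eq2:T:Operators}
S_l\geq e^{j\gamma/l}Q_j\qquad\text{for }n_j\leq l\leq n.
\end{equation}
By the monotonicity of the geometric mean \cite{kubo}, if $S_l\geq e^{\alpha/l}Q_j$ and $Y_{l+1}\geq e^{\alpha'}Q_j$, then $S_{l+1}\geq e^{(\alpha+\alpha')/(l+1)}Q_j$. By \eqref{eq:Q} we can always take $\alpha'=0$, and for $l+1=n_j$ we can take $\alpha'=D$. Since all $S_l\geq I\geq Q_j$ and $D\geq2\gamma$, this proves \eqref{eq2:T:Operators} for $j\leq2$. For $j\geq3$ and $l=n_j-1$, the induction hypothesis and \eqref{eq:Q} give
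\begin{equation*}
S_l\geq e^{(j-2)\gamma/l}\,\frac{Q_{j-1}+Q_{j-2}}{2}\geq e^{((j-2)\gamma-n\log4)/l}Q_j.
\end{equation*}
As $D-n\log4\geq2\gamma$, the claim follows for $j$.

Taking $j=\ell$ and $l=n$ in \eqref{eq2:T:Operators} and using Lemma~\ref{L:Projections}, we obtain
\begin{equation*}
\log\|S_n\|\geq\frac{\ell D}{2n}-n\log4-2\log57\geq\frac{\ell D}{2n}-11n.
\end{equation*}
Since $\frac12(1-50/k)-0.13>\frac13$, the assertion follows from \eqref{eq1:T:Operators}.
\end{proof}

\end{document}
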